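# Uniqueness and explicit inversion for second-harmonic FROG

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency-resolved optical gating (FROG) is a standard method for measuring ultrashort laser pulses. Existing uniqueness theorems for it concern generic signals. We prove uniqueness in continuous time with no genericity assumption. Under mild regularity conditions, every pulse whose spectrum is one-sided and has no gaps is determined by its second-harmonic FROG trace, among all square-integrable pulses. If the spectrum has gaps, the only further ambiguities are constant relative phases between its bands. We give an explicit inversion formula. One-sidedness cannot be dropped: two inequivalent sums of four Gaussians, with no zeros in time or frequency, have exactly the same trace. We also show that a dense $G_\delta$ set of pulses in $L^2(\mathbb R)$ is determined, and we recover every gap-free signal in the discrete bandlimited model.

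## 1. Introduction

Let $f\in L^2(\mathbb R)$ be a pulse and let $u(\xi)=(2\pi)^{-1/2}\int f(t)e^{-it\xi}dt$ be its Fourier transform. We also call $u$ the pulse. Its second-harmonic FROG trace [5] is

$$
I_u(\tau,\omega)=\Big|\int f(t)f(t+\tau)e^{-i\omega t}dt\Big|^2=\Big|\int u(\xi)u(\omega-\xi)e^{i\tau\xi}d\xi\Big|^2 .
$$

Write $u=|u|e^{i\phi_u}$. The function $S=|u|^2$ is the *spectrum* and $\phi_u'$ is the *group delay*.

A constant phase, a time shift and time reversal leave the trace unchanged. Accordingly, write $v\sim u$ if

$$
v=e^{i(\alpha+t_0\xi)}u\quad\text{or}\quad v=e^{i(\alpha+t_0\xi)}\bar u\qquad(\alpha,t_0\in\mathbb R).
$$

A *partner* of $u$ is any $v\in L^2(\mathbb R)$ with $I_v=I_u$. We say that $u$ is *determined* if every partner satisfies $v\sim u$. The basic question about FROG is which pulses are determined.

### 1.1 Previous results

Trebino and Kane [12] argued that FROG is essentially unambiguous by comparing it with two-dimensional phase retrieval. Seifert, Stolz and Tasche [11] studied the continuous problem with the spectrum known. As described in [3], their method reduces it to one-dimensional phase retrieval problems that are uniquely solvable for almost all signals.

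It is often stated that the trace and the spectrum determine the pulse; see the discussions in [2, 3]. This needs hypotheses, since Keusters et al. [7] showed that the relative phase of well-separated spectral bands is invisible. That the spectrum itself can be recovered from a marginal of the trace is known; see [6].

The strongest theorems concern signals in $\mathbb C^N$.

- Bendory, Sidorenko and Eldar [3] proved that almost every bandlimited signal is determined by its full trace and its spectrum.
- Bendory, Edidin and Eldar [2] proved that a generic $B$-bandlimited signal, $B\le N/2$, is determined by $3B$ values of the trace alone.
- Li, Ma and Han [8] proved generic uniqueness for discrete analytic signals.

See [1] for a survey and [10] for an iterative algorithm. These theorems exclude an algebraic set that is not described explicitly, and they do not apply in continuous time.

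### 1.2 New results

Put $\rho_u(c,s)=u(c+s/2)\overline{u(c-s/2)}$. Call $u\in L^2(\mathbb R)$ **regular** if it satisfies the following three conditions.

**(R1) One-sided spectrum.** There is an open set $\Omega$, with $\xi_0=\inf\Omega$ finite, such that $u$ is continuous and nonzero on $\Omega$ and vanishes a.e. outside it. Moreover $\Omega\supset(\xi_0,\xi_0+\delta)$ for some $\delta>0$.

**(R2) Finite phase energy.** $\int(|\rho_u(c,s)|-\operatorname{Re}\rho_u(c,s))\,dc=O(s^2)$ as $s\to0$.

**(R3) Edge condition.** At least one of the following holds:

- **(E1)** $\phi_u$ extends to a $C^1$ function on $[\xi_0,\xi_0+\delta)$ for some $\delta>0$;
- **(E2)** $u/|u|$ has a limit as $\xi\downarrow\xi_0$, and $\int t^4|f(t)|^2dt<\infty$.

One-sidedness holds for bandlimited pulses and for analytic signals. Condition (R2) holds if the phase is Lipschitz. It also holds if $\int t^2|f|^2<\infty$, that is, if $u\in H^1$, because $|zz'|-\operatorname{Re}z\bar z'\le\frac12|z-z'|^2$. It is preserved by time shifts and by multiplying $u$ by a bounded nonnegative function. In particular, sharp spectral cutoffs are allowed.

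An *ordinary zero* is an isolated point of $\mathbb R\setminus\Omega$ at which the two one-sided limits of $u/|u|$ exist and agree up to sign. Every zero of finite order of a smooth function is ordinary.

**Theorem 1 (uniqueness).** *Let $u$ be regular and let $v\in L^2(\mathbb R)$ have the same trace. Then $v\sim\kappa u$, where $\kappa$ is unimodular and constant on each component of $\Omega$. The constants agree on the two sides of every ordinary zero.*

*In particular, if $\Omega$ is an interval with a locally finite set of ordinary zeros removed, then $u$ is determined.*

Nothing is assumed about $v$, and the spectrum need not be measured. By the reflection $\xi\mapsto-\xi$, an upper edge serves as well as a lower one.

The factor $\kappa$ cannot be omitted [7]. Suppose $u$ is supported in two intervals $J_1,J_2$, separated by a gap longer than both. Then $J_1+J_1$, $J_1+J_2$ and $J_2+J_2$ are disjoint, so the trace does not depend on the relative phase of the two bands. Theorem 1 says that relative phases are the only kind of nontrivial ambiguity for regular pulses.

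**Corollary 2.** *Each of the following pulses is determined.*

1. *$u=\mathbf 1_J\,ae^{i\phi}$, where $J$ is a compact interval, $a\ge0$ is continuous with finitely many zeros, and $\phi\in C^1(J)$ is real.*
2. *Any pulse with $\int t^4|f|^2<\infty$ such that $\{u\neq0\}$ is an interval with a finite endpoint at which $u/|u|$ has a limit.*
3. *$u=\mathbf 1_J\,h$, where $J\ne\mathbb R$ is an interval and $h\in H^1(\mathbb R)\cap C^\infty(\mathbb R)$ has no zero of infinite order in $\bar J$.*
4. *The analytic signal $u=\mathbf 1_{(0,\infty)}\hat{\mathcal E}$ of any real field $\mathcal E$ with $e^{\eta|t|}\mathcal E\in L^2$ for some $\eta>0$.*

The proof gives a formula. Translate frequency so that $\xi_0=0$, and define the following transforms of the trace, with $M\ge 0$:

$$
G(s,\omega)=\frac1{2\pi}\int I_u(\tau,\omega)e^{-is\tau}d\tau,\qquad M(s,\theta)^2=\int G(s,\omega)e^{-\theta\omega}d\omega,
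$$

$$
K(\theta,\lambda)=\iint G(s,\omega)\,e^{-\theta(\omega+s)/2-\lambda(\omega-s)/2}\,ds\,d\omega .
$$

**Theorem 3 (inversion).** *Let $u$ be regular, with $\xi_0=0$, and assume (E1). For every $\theta>0$,*

$$
\int_0^\infty S(\xi)e^{-\theta\xi}d\xi=M(0,\theta),
$$

$$
\Big(\int_0^\infty S(\xi)\big(\phi_u'(\xi)-\phi_u'(0)\big)e^{-\theta\xi}d\xi\Big)^2
=2M(0,\theta)\lim_{\lambda\to\infty}\frac{\int M(s,\theta)M(s,\lambda)\,ds-K(\theta,\lambda)}{\int s^2M(s,\lambda)\,ds}.
$$

The function being squared is analytic in $\theta$, so it is fixed up to one global sign. That sign is the direction of time. Two inverse Laplace transforms then give the spectrum and the group delay.

For two-sided spectra, uniqueness fails even for very smooth pulses with no gaps.

**Theorem 4 (an exact ambiguity).** *Let $\beta=2\sqrt\pi$. The pulses*

$$
f_\pm(t)=\big(2\pm ie^{i\beta t}\big)\big(2e^{-t^2/2}+e^{-(t-\beta)^2/2}\big)
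$$

*have the same trace and the same spectrum, and they are not equivalent. Neither the pulses nor their Fourier transforms have a real zero.*

Such examples are exceptional in the sense of category.

**Theorem 5 (no band limit).** *The determined pulses form a dense $G_\delta$ subset of $L^2(\mathbb R)$. If $u$ is determined and $I_{v_n}\to I_u$ in $L^1(\mathbb R^2)$, then there are $\tilde v_n\sim v_n$ with $\tilde v_n\to u$ in $L^2$.*

Finally, consider the discrete model of [2]. The signal in $\mathbb C^N$ has Fourier coefficients $u_0,\dots,u_{B-1}$, all others being zero, where $2\le B\le N/2$. With $r$ equispaced delays, the data are, up to a fixed factor,

$$
\Big|\sum_\ell u_\ell u_{k-\ell}\,e^{2\pi i\ell m/r}\Big|^2,\qquad 0\le k\le 2B-2,\quad 0\le m<r. \tag{1}
$$

The trivial ambiguities are $u_\ell\mapsto e^{i(\alpha+t_0\ell)}u_\ell$ and conjugation.

**Theorem 6 (every discrete signal without gaps).** *Let $r\ge2B-1$. If all of $u_0,\dots,u_{B-1}$ are nonzero, then (1) determines the signal up to trivial ambiguities, among all signals in the same band. Recovery takes discrete Fourier transforms, two polynomial square roots and a scalar recursion. The conclusion can fail if one coefficient vanishes.*

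Theorem 6 uses more delays than [2]. In exchange, it replaces genericity by an explicit condition.

**Method.** The Fourier transform of the trace in the delay is an integral of four factors, which can be paired in two ways. One pairing gives the moduli of a family of functions $A(\cdot,\theta)$. The other gives their inner products. Together they give weighted distances between the phases of these functions. In a limit that concentrates at the spectral edge, these become distances between real numbers, namely weighted means of the group delay. Distances on a line determine positions up to translation and reflection, which are time shift and time reversal. The idea of starting at the band edge comes from the recursion in [2].

## 2. Two identities

In Sections 2–6, $u$ is regular, $\xi_0=0$, and $v$ is any partner of $u$. Everything proved for $v$ also applies to $u$. Write $a=|u|$ and $\mathcal Lh(\theta)=\int_0^\infty h(\xi)e^{-\theta\xi}d\xi$.

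For a.e. $\omega$, the function $\xi\mapsto v(\xi)v(\omega-\xi)$ is in $L^2$. For these $\omega$ and all $s$, Plancherel's theorem gives

$$
G(s,\omega)=\int v(\xi+\tfrac s2)\,v(\omega-\xi-\tfrac s2)\,\overline{v(\xi-\tfrac s2)}\;\overline{v(\omega-\xi+\tfrac s2)}\,d\xi .
$$

Pairing the first factor with the third gives

$$
G(s,\omega)=\int\rho_v(\xi,s)\overline{\rho_v(\omega-\xi,s)}\,d\xi. \tag{2}
$$

Pairing the first factor with the fourth, and substituting $\xi=(\omega+y)/2$, gives

$$
2G(c-c',c+c')=\int\rho_v(c,y)\overline{\rho_v(c',y)}\,dy\qquad\text{for a.e. }(c,c'). \tag{3}
$$

At $s=0$, (2) says that $|v|^2*|v|^2=S*S$. If $|v|^2$ had mass on $(-\infty,0)$, so would its self-convolution. Hence $v$ is supported in $[0,\infty)$. Taking Laplace transforms and positive square roots gives

$$
|v|=a\ \text{ a.e.},\qquad m(\theta):=\mathcal LS(\theta)=M(0,\theta).
$$

This is the first formula of Theorem 3.

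Thus $|\rho|:=|\rho_v|$ does not depend on the partner, and it vanishes unless $|s|\le2c$. For $\theta\ge0$ define

$$
A_v(s,\theta)=\int\rho_v(c,s)e^{-\theta c}dc,\qquad P(s,\theta)=\int|\rho(c,s)|e^{-\theta c}dc .
$$

We have $A_v(-s,\theta)=\overline{A_v(s,\theta)}$. By Cauchy–Schwarz,

$$
|A_v(s,\theta)|\le P(s,\theta)\le\min\big\{m(\theta),\ \|u\|^2e^{-\theta|s|/2}\big\}.
$$

These bounds justify taking Laplace transforms in (2) and (3). We obtain the two basic identities

$$
|A_v(s,\theta)|=M(s,\theta)\qquad(\theta\ge0), \tag{4}
$$

$$
\int A_v(s,\theta)\overline{A_v(s,\lambda)}\,ds=K(\theta,\lambda)\qquad(\theta,\lambda>0). \tag{5}
$$

The right sides depend only on the trace. The symmetry in $s$ shows that $K$ is real.

Write $A_v=MU_v$ with $|U_v|=1$, taking $U_v=1$ where $M=0$. Similarly write $v=aw_v$ with $|w_v|=1$, taking $w_v=1$ outside $\Omega$. Define

$$
R_v(s,\theta)=P-\operatorname{Re}A_v=\tfrac12\int|\rho(c,s)|\,\big|w_v(c+\tfrac s2)-w_v(c-\tfrac s2)\big|^2e^{-\theta c}dc. \tag{6}
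$$

Then $0\le R_v\le2P$. Finally, for $k=0,2,4$ let

$$
b_k(\lambda)=\int s^kP(s,\lambda)\,ds .
$$

**Lemma 7.** *Let $k\in\{0,2\}$ and $\eta>0$. As $\lambda\to\infty$,*

$$
\iint_{c\ge\eta}(1+s^2)|\rho(c,s)|e^{-\lambda c}\,dc\,ds=o(b_k(\lambda)).
$$

*Consequently, if $r(s)$ is bounded and tends to $0$ as $s\to0$, then $\int s^k|r(s)|P(s,\lambda)\,ds=o(b_k(\lambda))$.*

*Proof.* For $\lambda\ge1$ the double integral is at most $(b_0(1)+b_2(1))e^{-(\lambda-1)\eta}$. Since $a>0$ on $(0,\delta)$, the region $c<\eta/2$ contributes at least a positive constant times $e^{-\lambda\eta/2}$ to $b_k$. This proves the first claim. The second follows because $|s|\ge2\eta$ forces $c\ge\eta$ on the support of $\rho$. ∎

## 3. Every partner has a group delay

**Lemma 8.** *We have $w_v\in H^1_{\rm loc}(\Omega)$, and the real function $\phi_v'=-i\bar w_vw_v'$ satisfies $\int S\phi_v'^2<\infty$. Put*

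$$
j_v=\mathcal L(S\phi_v'),\qquad T_v=\frac{j_v}m,\qquad z_v(s,\theta)=\frac{U_v(s,\theta)-1}{is}.
$$

*For each $\theta>0$, as $s\to0$,*

$$
\operatorname{Im}A_v(s,\theta)=s\,j_v(\theta)+o(s),\qquad z_v(s,\theta)\to T_v(\theta).
$$

*Proof.* Write $w=w_v$, $w_\pm(c)=w(c\pm s/2)$ and $\gamma(s)=U_v(s,0)$. By (4) and (R2),

$$
\int|\rho|\,|w_+-\gamma(s)w_-|^2dc=2\big(P(s,0)-M(s,0)\big)\le2R_u(s,0)=O(s^2).
$$

Choose $\zeta\in C_c^\infty(\Omega)$ with $\int w\zeta\ne0$. Near the support of $\zeta$, the function $a$ is bounded below. Hence $\int(w_+-\gamma w_-)\zeta=O(s)$. Moving the translations onto $\zeta$ shows that $\int w_\pm\zeta=\int w\zeta+O(s)$. Therefore $\gamma(s)=1+O(s)$.

It follows that $q_s=(w_+\overline{w_-}-1)/(is)$ satisfies

$$
\int|\rho|\,|q_s|^2dc\le C
$$

for small $s$. So the difference quotients of $w$ are bounded in $L^2_{\rm loc}(\Omega)$. Thus $w\in H^1_{\rm loc}(\Omega)$, $q_s\to\phi_v'$ in $L^2_{\rm loc}(\Omega)$, and $\int S\phi_v'^2\le C$.

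Now

$$
s^{-1}\operatorname{Im}A_v(s,\theta)=\int|\rho|\operatorname{Re}(q_s)\,e^{-\theta c}dc .
$$

The integral over a compact set $Q\subset\Omega$ tends to $\int_QS\phi_v'e^{-\theta c}dc$. The rest is at most $(C\int_{Q^c}|\rho|\,dc)^{1/2}$ in absolute value. This bound tends to $(C\int_{Q^c}S)^{1/2}$, because $|\rho(\cdot,s)|\to S$ in $L^1$. Letting $Q$ exhaust $\Omega$ proves the first limit.

Since $\operatorname{Re}A_v(s,\theta)\to m(\theta)>0$, the argument of $A_v(s,\theta)$ is $sT_v(\theta)+o(s)$. This gives the second limit. ∎

The main step of the paper is the following.

**Proposition 9.** *There are $t_1\in\mathbb R$ and a fixed sign such that $\phi_v'=t_1\pm\phi_u'$ a.e. on $\Omega$.*

## 4. Proof of Proposition 9 under (E1), and of Theorem 3

After a time shift, assume $\phi_u'(0)=0$.

**Step 1: a probability measure from the edge.** Given $\varepsilon>0$, choose $\eta\le\frac12$ such that $|\phi_u'|\le\varepsilon$ on $(0,2\eta)\subset\Omega$. On the part of the support of $\rho$ where $c<\eta$, we have $|s|\le1$ and

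$$
|w_u(c+\tfrac s2)-w_u(c-\tfrac s2)|\le\varepsilon|s|.
$$

By (6) and Lemma 7, $\int(1+s^2)R_u\,ds\le\varepsilon^2b_2+o(b_2)$. As $\varepsilon$ is arbitrary,

$$
\int(1+s^2)R_u(s,\lambda)\,ds=o(b_2(\lambda)). \tag{7}
$$

Define

$$
\sigma_\lambda=\int s^2M(s,\lambda)\,ds,\qquad d\nu_\lambda=\sigma_\lambda^{-1}s^2M(s,\lambda)\,ds,
$$

and let $\|\cdot\|_\lambda$ be the norm of $L^2(\nu_\lambda)$. The probability measure $\nu_\lambda$ depends only on the trace.

Since $P-R_u\le M\le P$, (7) gives $\sigma_\lambda/b_2(\lambda)\to1$. Lemma 7 then gives

$$
\nu_\lambda(|s|>\eta)\to0\quad\text{for every }\eta>0. \tag{8}
$$

Also $M|U_u-1|^2=2(M-\operatorname{Re}A_u)\le2R_u$, so (7) gives

$$
\|z_u(\cdot,\lambda)\|_\lambda\to0. \tag{9}
$$

For fixed $\theta>0$, the function $z_v(\cdot,\theta)$ is bounded and tends to $T_v(\theta)$ at $0$. By (8),

$$
\|z_v(\cdot,\theta)-T_v(\theta)\|_\lambda\to0. \tag{10}
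$$

**Step 2: distances from the trace.** Fix $\theta>0$ and put

$$
X_{v,\lambda}=z_v(\cdot,\theta)-z_v(\cdot,\lambda).
$$

Expanding $|U_v(s,\theta)-U_v(s,\lambda)|^2$ and using (4) and (5), we obtain

$$
D(\theta,\lambda):=\frac{2\big(\int M(s,\theta)M(s,\lambda)\,ds-K(\theta,\lambda)\big)}{m(\theta)\,\sigma_\lambda}
=\int\frac{M(s,\theta)}{m(\theta)}\,|X_{v,\lambda}|^2\,d\nu_\lambda .
$$

The left side does not depend on the partner.

The weight $M(s,\theta)/m(\theta)$ is at most $1$. Given $\varepsilon\in(0,1)$, it is at least $1-\varepsilon$ on some interval $|s|\le\eta$. Since $|X_{v,\lambda}(s)|\le2/|s|$,

$$
D(\theta,\lambda)\le\|X_{v,\lambda}\|_\lambda^2\le\frac{D(\theta,\lambda)}{1-\varepsilon}+\frac4{\eta^2}\,\nu_\lambda(|s|>\eta). \tag{11}
$$

First take $v=u$. By (9) and (10), $\|X_{u,\lambda}\|_\lambda\to|T_u(\theta)|$. Then (8) and (11) give

$$
\lim_{\lambda\to\infty}D(\theta,\lambda)=T_u(\theta)^2 .
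$$

Multiplying by $m(\theta)^2$ proves Theorem 3.

Now apply (11) to an arbitrary partner $v$. Together with (10), it gives

$$
\lim_{\lambda\to\infty}\|T_v(\theta)-z_v(\cdot,\lambda)\|_\lambda=|T_u(\theta)|\qquad\text{for every }\theta>0. \tag{12}
$$

**Step 3: the triangle inequality.** In $L^2(\nu_\lambda)$, consider the constant functions $T_v(\theta)$ and $T_v(\theta')$, and the function $z_v(\cdot,\lambda)$. By the triangle inequality and (12),

$$
\Big|\,|T_v(\theta)-T_v(\theta')|-|T_u(\theta)|\,\Big|\le|T_u(\theta')|. \tag{13}
$$

The number $T_u(\theta)$ is the mean of $\phi_u'$ with respect to the weight $Se^{-\theta\xi}$. We have $S\phi_u'\in L^1$, $S>0$ on $(0,\delta)$, and $\phi_u'(\xi)\to0$ as $\xi\downarrow0$. Hence $T_u(\theta)\to0$ as $\theta\to\infty$.

By (13), $T_v(\theta)$ is Cauchy as $\theta\to\infty$. Call its limit $t_1$. Letting $\theta'\to\infty$ in (13) gives

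$$
|T_v(\theta)-t_1|=|T_u(\theta)|\qquad(\theta>0).
$$

Both $T_u$ and $T_v$ are real analytic, so $T_v-t_1=\pm T_u$ with a fixed sign. Multiply by $m$ and use injectivity of the Laplace transform. This gives $\phi_v'=t_1\pm\phi_u'$ a.e. on $\Omega$. ∎

## 5. Proof of Proposition 9 under (E2)

Now the group delay may be unbounded or may oscillate at the edge. We need a moment bound that holds however the amplitude vanishes there.

**Lemma 10.** *There is a sequence $\lambda\to\infty$ along which $b_0b_4\le15\,b_2^2$.*

*Proof.* Put $\mu=\lambda/2$ and $\ell(\mu)=\log\mathcal La(\mu)$. Then $b_k/b_0$ is the $k$th moment of $Y-Y'$, where $Y,Y'$ are independent with density proportional to $a(\xi)e^{-\mu\xi}$. The second and fourth cumulants of $Y$ are $y:=\ell''>0$ and $y''$. Thus

$$
b_2/b_0=2y,\qquad b_4/b_0=2y''+12y^2 .
$$

If the lemma fails, then $y''>24y^2$ on some half-line $[\mu_0,\infty)$.

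The mean $-\ell'$ of $Y$ decreases to $0$ as $\mu\to\infty$. So $y$ is integrable on this half-line, as well as positive and convex. Hence $y\downarrow0$ and $y'\uparrow0$. The function $y'^2-16y^3$ has derivative $2y'(y''-24y^2)\le0$ and limit $0$, so it is nonnegative. This says that $(y^{-1/2})'\ge2$. Integrating repeatedly,

$$
y\le\frac1{4(\mu-\mu_0)^2},\qquad-\ell'\le\frac1{4(\mu-\mu_0)},\qquad\ell\ge-\tfrac14\log\mu-O(1).
$$

But Cauchy–Schwarz gives $e^{\ell}\le\|a\|(2\mu)^{-1/2}$, a contradiction. ∎

**Step 1: a second-order expansion.** Let $g$ be the pulse with Fourier transform $v$. By Plancherel's theorem, for a.e. $\tau$,

$$
\int I_v(\tau,\omega)\,d\omega=2\pi\int|g(t)|^2|g(t+\tau)|^2dt. \tag{14}
$$

The same holds for $f$. Hence $\iint(t-t')^4|g(t)|^2|g(t')|^2dt\,dt'<\infty$, and Fubini's theorem gives $\int t^4|g|^2<\infty$. So $u,v\in H^2(\mathbb R)$, and $\phi_u',\phi_v'$ are continuous on $\Omega$.

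Fix $\theta>0$. The function $A_v(\cdot,\theta)$ is the autocorrelation of $e^{-\theta\xi/2}v\in H^1$, so it is bounded and $C^2$. By Lemma 8 and the symmetry in $s$,

$$
A_v(s,\theta)=m(\theta)+is\,j_v(\theta)-\tfrac12s^2E_v(\theta)+s^2r_v(s). \tag{15}
$$

Here $r_v$ is bounded, $r_v(s)\to0$ as $s\to0$, and $E_v(\theta)=\|(e^{-\theta\xi/2}v)'\|^2$. Because $|u|=|v|$,

$$
E_u-E_v=\mathcal L\big(S(\phi_u'^2-\phi_v'^2)\big).
$$

Comparing the coefficients of $s^2$ in $|A_u|^2=|A_v|^2$ gives

$$
j_u^2-j_v^2=m\cdot\mathcal L\big(S(\phi_u'^2-\phi_v'^2)\big). \tag{16}
$$

**Step 2: a quadratic relation between the group delays.** Since $w_u$ has a limit at $0$, (6) and Lemma 7 give $\int R_u(s,\lambda)\,ds=o(b_0)$. By (5), Lemma 7 and continuity of $A_v(\cdot,\theta)$, every partner satisfies

$$
K(\theta,\lambda)=m(\theta)\Big(b_0-\int R_v(s,\lambda)\,ds\Big)+o(b_0).
$$

Comparing this for $u$ and for $v$ shows that $\int R_v\,ds=o(b_0)$ too.

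Along the sequence of Lemma 10, Cauchy–Schwarz gives

$$
\int s^2R_v\,ds\le\Big(\int R_v\,ds\Big)^{1/2}(2b_4)^{1/2}=o(b_2).
$$

Thus $\int s^2\overline{A_v(s,\lambda)}\,ds=(1+o(1))b_2$, and likewise for $u$.

Insert (15) into (5), for $u$ and for $v$, and subtract. The terms containing $r_u$ and $r_v$ are $o(b_2)$ by Lemma 7. Dividing by $b_2/2$ gives, for each fixed $\theta$,

$$
E_u(\theta)-E_v(\theta)=c_0(\lambda)m(\theta)+c_1(\lambda)j_u(\theta)+c_2(\lambda)j_v(\theta)+o(1).
$$

The coefficients $c_i(\lambda)$ are real and independent of $\theta$. A finite-dimensional space of functions is closed under pointwise limits. So $E_u-E_v$ is a real linear combination of $m$, $j_u$ and $j_v$. By injectivity of the Laplace transform, there are real constants with

$$
\phi_u'^2-\phi_v'^2=c_0+c_1\phi_u'+c_2\phi_v'\quad\text{on }\Omega .
$$

**Step 3: conclusion.** Time shifts add constants to $\phi_u'$ and $\phi_v'$. They preserve the hypotheses, and hence also (16). Completing the squares, we may assume that

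$$
pq=d,\qquad p=\phi_u'+\phi_v',\quad q=\phi_u'-\phi_v',
$$

for a constant $d$. Then (16) reads

$$
\mathcal L(Sp)\,\mathcal L(Sq)=d\,(\mathcal LS)^2.
$$

If $d=0$, one of the two analytic factors on the left vanishes identically. So $\phi_v'=\pm\phi_u'$, as required.

If $d\ne0$, then $(Sp)*(S/p)=S*S$. Symmetrizing the convolution gives, for a.e. $\omega\in(0,\delta)$,

$$
\int_0^\omega S(x)S(\omega-x)\,\frac{\big(p(x)-p(\omega-x)\big)^2}{p(x)\,p(\omega-x)}\,dx=0 .
$$

On $(0,\delta)$ the function $p$ is continuous and nonzero, so it has constant sign. The integrand is therefore nonnegative, and $p$ is constant on $(0,\delta/2)$. So is $\phi_u'=(p+d/p)/2$. Thus (E1) holds, and Section 4 applies. ∎

## 6. Proofs of Theorem 1 and Corollary 2

By Proposition 9, we may replace $v$ by an equivalent pulse so that $\phi_v'=\phi_u'$. Then $\kappa=w_v\bar w_u\in H^1_{\rm loc}(\Omega)$ has zero derivative. So $v=\kappa u$, with $\kappa$ constant on each component of $\Omega$.

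Let $\xi_1$ be an ordinary zero, and put $\chi=\kappa(\xi_1+)/\kappa(\xi_1-)$. We show that $\chi=1$.

Let $\varepsilon$ be small, and consider $0<c'<\varepsilon$ and $|c-\xi_1|<\varepsilon$. Then $\rho_v(c',y)=\rho_u(c',y)$, and both vanish for $|y|>2\varepsilon$. For $0<y<2\varepsilon$ we have, almost everywhere,

$$
\rho_v(c,y)=\begin{cases}\chi\,\rho_u(c,y),&|c-\xi_1|<y/2,\\ \rho_u(c,y),&\text{otherwise.}\end{cases}
$$

Negative $y$ contribute the complex conjugates. Integrate (3) over this range of $(c,c')$, for $u$ and for $v$, and subtract. The result is

$$
\operatorname{Re}\big[(\chi-1)Z_\varepsilon\big]=0,\qquad
Z_\varepsilon=\iiint_{|c-\xi_1|<y/2<c'<\varepsilon}\rho_u(c,y)\overline{\rho_u(c',y)}\,dy\,dc\,dc'.
$$

The integrand is nonzero on this region. As $\varepsilon\to0$, the phase factor of $\rho_u(c',y)$ tends uniformly to $1$, by (R3). The phase factor of $\rho_u(c,y)$ tends uniformly to a fixed sign, because the zero is ordinary. Hence $Z_\varepsilon\neq0$ for small $\varepsilon$, and $Z_\varepsilon/|Z_\varepsilon|\to\pm1$. It follows that $\operatorname{Re}\chi=1$, so $\chi=1$. This proves Theorem 1. ∎

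For Corollary 2, reflect $\xi$ if necessary so that the relevant edge is the lower one.

1. The phase is Lipschitz, (E1) holds, and all interior zeros are ordinary.
2. Here $u\in H^2$, so (R2) holds. Condition (E2) is assumed.
3. Condition (R2) holds because $h\in H^1$. Near each $x\in\bar J$ we can write $h=(\xi-x)^nh_1$, with $h_1$ smooth and $h_1(x)\ne0$. So the interior zeros are isolated and ordinary, and (E1) holds.
4. The function $\hat{\mathcal E}$ is real analytic and lies in $H^1$. If it is not identically zero, case 3 applies. The zero pulse is determined because $\iint I_v=2\pi\|v\|^4$. ∎

## 7. Proof of Theorem 4

The construction is a Gaussian analogue of the Kronecker-product examples for the radar ambiguity problem [4]. Its mechanism is that of Stieltjes' example in the log-normal moment problem.

Let $\Gamma(t)=e^{-t^2/2}$. Let $p$ be any polynomial in $e^{\beta t}$, and let $q$ be any polynomial in $e^{i\beta t}$. For a pulse $h$ in the time domain, put

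$$
F_h(\tau,\omega)=\int h(t+\tfrac\tau2)h(t-\tfrac\tau2)e^{-i\omega t}dt,
$$

so that its trace is $|F_h|^2$. We claim that

$$
F_{\Gamma pq}\,F_\Gamma=F_{\Gamma p}\,F_{\Gamma q}. \tag{17}
$$

Fix $\tau$, and write

$$
p(t+\tfrac\tau2)p(t-\tfrac\tau2)=\sum_jp_je^{j\beta t},\qquad q(t+\tfrac\tau2)q(t-\tfrac\tau2)=\sum_kq_ke^{ik\beta t}.
$$

Since $\int e^{-t^2+zt}dt=\sqrt\pi e^{z^2/4}$,

$$
F_{\Gamma pq}=\sqrt\pi\,e^{-\tau^2/4}\sum_{j,k}p_jq_k\,e^{(j\beta+ik\beta-i\omega)^2/4}.
$$

Now

$$
(j\beta+ik\beta-i\omega)^2=(j\beta-i\omega)^2+(ik\beta-i\omega)^2+\omega^2+2ijk\beta^2,
$$

and $e^{ijk\beta^2/2}=e^{2\pi ijk}=1$. So the double sum factors. As $F_\Gamma=\sqrt\pi e^{-(\tau^2+\omega^2)/4}$, this is (17).

The function $q^*(t)=\overline{q(-t)}$ is also a polynomial in $e^{i\beta t}$. The pulse $\Gamma q^*$ is the time reversal of $\Gamma q$, so $|F_{\Gamma q^*}|=|F_{\Gamma q}|$. Since $F_\Gamma$ has no zeros, (17) shows that $\Gamma pq$ and $\Gamma pq^*$ have the same trace.

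The choices $p=2+e^{\beta t-\beta^2/2}$ and $q=2+ie^{i\beta t}$ give $f_+$ and $f_-$. Using $e^{i\beta^2}=1$, their Fourier transforms are

$$
u_\pm(\xi)=\big(2+e^{-i\beta\xi}\big)\big(2e^{-\xi^2/2}\pm ie^{-(\xi-\beta)^2/2}\big).
$$

Clearly $|u_+|=|u_-|$, and none of $f_\pm,u_\pm$ vanishes on $\mathbb R$. Finally,

$$
\frac{u_+}{u_-}=\frac{2+ie^{\beta\xi-\beta^2/2}}{2-ie^{\beta\xi-\beta^2/2}},\qquad
\frac{u_+}{\overline{u_-}}=\frac{2+e^{-i\beta\xi}}{2+e^{i\beta\xi}}.
$$

Each ratio has a continuous argument that is bounded and nonconstant. So neither equals $e^{i(\alpha+t_0\xi)}$, and $u_+\not\sim u_-$. ∎

## 8. Proof of Theorem 5

By Plancherel's theorem, $\int f(t)g(t+\tau)e^{-i\omega t}dt$ has norm $\sqrt{2\pi}\|f\|\|g\|$ in $L^2(\mathbb R^2)$. Hence $u\mapsto I_u$ is continuous from $L^2$ to $L^1$.

**Claim.** If $I_{v_n}\to I_u$ in $L^1$, then after suitable time shifts a subsequence of $v_n$ converges in $L^2$ to a partner of $u$.

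Integrating the traces gives $\|v_n\|\to\|u\|$, which settles the case $u=0$. Otherwise, let $g_n$ have Fourier transform $v_n$. Let $X_n$ and $Y_n$ be random variables with densities proportional to $|g_n|^2$ and $|v_n|^2$, and let primes denote independent copies.

By (14) and (2), the normalized marginals of $I_{v_n}$ are the densities of $X_n-X_n'$ and $Y_n+Y_n'$. They converge in $L^1$, so both families are tight. Shift $g_n$ so that $X_n$ has median $0$. For $R>0$,

$$
\mathbb P(|X_n|>R)\le2\,\mathbb P(|X_n-X_n'|>R),\qquad
\mathbb P(\pm Y_n>R)^2\le\mathbb P(|Y_n+Y_n'|>2R).
$$

So $X_n$ and $Y_n$ are tight. A bounded subset of $L^2(\mathbb R)$ is relatively compact if its members and their Fourier transforms have uniformly small $L^2$ tails (Pego [9]). Together with continuity of the trace, this proves the claim.

Put $\operatorname{dist}(u,v)=\inf_{\tilde v\sim v}\|u-\tilde v\|$. This is a continuous pseudometric, since the trivial transformations form a group of isometries. If $u$ is determined, the claim applied to every subsequence gives $\operatorname{dist}(u,v_n)\to0$. This is the second assertion of the theorem.

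The claim also shows that each set

$$
\mathcal B_n=\{u:\ u\text{ has a partner }v\text{ with }\operatorname{dist}(u,v)\ge1/n\}
$$

is closed. Equivalence classes are closed too, because $e^{it\xi}v\to0$ weakly as $|t|\to\infty$. So the determined pulses are exactly the complement of $\bigcup_n\mathcal B_n$, which is a $G_\delta$ set.

By Corollary 2(3), this set contains all polynomials restricted to compact intervals. It is therefore dense. ∎

## 9. Proof of Theorem 6

Extend $u_\ell$ by zero to all integers $\ell$. For fixed $k$, (1) samples a trigonometric polynomial of degree at most $B-1$ at $r\ge2B-1$ equispaced points. A discrete Fourier transform gives its coefficients

$$
G_{k,s}=\sum_\ell u_{\ell+s}\,u_{k-\ell-s}\,\bar u_\ell\,\bar u_{k-\ell}.
$$

Put $d_\ell=u_{\ell+1}\bar u_\ell$. The signal is recovered in four steps.

1. We have $\sum_kG_{k,0}z^k=\big(\sum_\ell|u_\ell|^2z^\ell\big)^2$. The square root with nonnegative coefficients gives every $|u_\ell|$. Use the trivial ambiguities to make $u_0,u_1>0$. Then $d_0>0$ is known.

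2. In $G_{s+1,s}$ only $\ell=0$ and $\ell=1$ contribute. So $G_{s+1,s}=2d_0\operatorname{Re}d_s$, which gives every $\operatorname{Re}d_s$.

3. Since $G_{k+1,1}=\sum_\ell d_\ell\bar d_{k-\ell}$,
$$
\Big(\sum_\ell(\operatorname{Im}d_\ell)z^\ell\Big)^2=\sum_kG_{k+1,1}z^k-\Big(\sum_\ell(\operatorname{Re}d_\ell)z^\ell\Big)^2 .
$$
This gives all the $\operatorname{Im}d_\ell$ up to one common sign.

4. Set $u_{\ell+1}=d_\ell/\bar u_\ell$ recursively. The two signs in step 3 give conjugate signals.

By step 1, any signal in the same band with the same data also has nonzero coefficients. The same steps therefore recover it, which proves uniqueness.

For the last assertion, take $(u_0,u_1,u_2,u_3)=(1,1,0,e^{i\alpha})$. The unordered pairs from $\{0,1,3\}$, with repetition allowed, have distinct sums. So (1) does not depend on $\alpha$, while the signals with $0<\alpha<\pi$ are pairwise inequivalent. ∎

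## 10. What remains open

I do not know whether the edge condition (R3) can be removed. For a bandlimited Schwartz pulse with no zeros inside its band, the only case left open is that the spectral phase has no limit at either end.

The results concern exact data, and no numerical stability is claimed for Theorems 3 and 6. In fact, no stability estimate can be uniform in the bandwidth. The restrictions of $u_+$ and $u_-$ to $[-R,R]$ are determined, by Corollary 2. As $R\to\infty$ they stay a positive distance apart, while the $L^1$ distance between their traces tends to zero.

## References

1. T. Bendory, D. Edidin, *Algebraic theory of phase retrieval*, Notices Amer. Math. Soc. 69 (2022); arXiv:2203.02774.
2. T. Bendory, D. Edidin, Y. C. Eldar, *On signal reconstruction from FROG measurements*, Appl. Comput. Harmon. Anal. 48 (2020), 1030–1044.
3. T. Bendory, P. Sidorenko, Y. C. Eldar, *On the uniqueness of FROG methods*, IEEE Signal Process. Lett. 24 (2017), 722–726.
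4. A. Bonami, G. Garrigós, P. Jaming, *Discrete radar ambiguity problems*, Appl. Comput. Harmon. Anal. 23 (2007), 388–414.
5. K. W. DeLong, R. Trebino, J. Hunter, W. E. White, *Frequency-resolved optical gating with the use of second-harmonic generation*, J. Opt. Soc. Am. B 11 (1994), 2206–2215.
6. R. Jafari, T. Jones, R. Trebino, *100% reliable algorithm for second-harmonic-generation frequency-resolved optical gating*, arXiv:1811.01470.
7. D. Keusters, H.-S. Tan, P. O'Shea, E. Zeek, R. Trebino, W. S. Warren, *Relative-phase ambiguities in measurements of ultrashort pulses with well-separated multiple frequency components*, J. Opt. Soc. Am. B 20 (2003), 2226–2237.
8. Y. Li, Y. Ma, D. Han, *FROG-measurement based phase retrieval for analytic signals*, arXiv:2103.08660.
9. R. L. Pego, *Compactness in $L^2$ and the Fourier transform*, Proc. Amer. Math. Soc. 95 (1985), 252–254.
10. S. Pinilla, T. Bendory, Y. C. Eldar, H. Arguello, *Frequency-resolved optical gating recovery via smoothing gradient*, arXiv:1902.09447.
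11. B. Seifert, H. Stolz, M. Tasche, *Nontrivial ambiguities for blind frequency-resolved optical gating and the problem of uniqueness*, J. Opt. Soc. Am. B 21 (2004), 1089–1097.
12. R. Trebino, D. J. Kane, *Using phase retrieval to measure the intensity and phase of ultrashort pulses: frequency-resolved optical gating*, J. Opt. Soc. Am. A 10 (1993), 1101–1111.
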